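# A pointwise proof of Roy's theorem on barely supercritical wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy proved that the scattering conjecture for $\Box u=-|u|^{p-1}u$ on $\mathbb R^{1+3}$, together with a Kenig–Merle type bound, implies global well-posedness of $\Box u=-|u|^{p-1}u\,g(|u|)$ for some $g$ tending to infinity. We give a short proof for all $p>3$. If $g$ is eventually constant, the equation is a pure power equation with a bounded forcing term. Kirchhoff's formula and Gronwall's inequality control the effect of that term directly in $L^\infty$. This replaces the perturbation theory in critical Strichartz spaces.

## 1. Introduction

### The theorem

Fix $p>3$ and put
$$m=p-1,\qquad s=\frac32-\frac2m,\qquad D=\sqrt{-\Delta},\qquad \Box=\partial_t^2-\Delta,\qquad \vec u=(u,\partial_tu).$$
Functions are complex valued, and $\|\cdot\|_q$ is the norm of $L^q(\mathbb R^3)$. All constants may depend on $p$. Set
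$$\tilde H^2=\dot H^2\cap\dot H^s,\qquad \tilde H^1=\dot H^1\cap \dot H^{s-1},\qquad \mathcal H=\tilde H^2\times\tilde H^1,\qquad \dot{\mathcal H}^s=\dot H^s\times\dot H^{s-1}.$$

Call $g:[0,\infty)\to(0,\infty)$ *admissible* if it is smooth and $0\le g'(x)\lesssim 1/x$. We study
$$\Box u=-F(u),\qquad F(z)=|z|^mz\,g(|z|). \tag{W$_g$}$$
A solution is a function $u$ that satisfies Duhamel's formula, with $\vec u$ continuous in $\mathcal H$. The two hypotheses are the following.

**(SC) Scattering conjecture.** For every $K$ there is $C_1(K)$ such that the solution of $\Box v=-|v|^mv$ with $\|\vec v(0)\|_{\dot{\mathcal H}^s}\le K$ is global and $\|v\|_{L^{2m}(\mathbb R\times\mathbb R^3)}\le C_1(K)$.

In (SC), $v$ is the unique solution in the usual critical class: $\vec v\in C_t\dot{\mathcal H}^s$, $v\in L^{2m}_{t,x}$ and $D^{s-1/2}v\in L^4_{t,x}$ on compact time intervals.

**(KM) Kenig–Merle type condition.** Let $g$ be admissible and eventually constant, and let $M,T>0$. There is $K=K(g,M,T)$ such that every solution of (W$_g$) with $\|\vec u(0)\|_{\mathcal H}\le M$ satisfies $\|\vec u(t)\|_{\dot{\mathcal H}^s}\le K$ at all times $t\in[0,T]$ of its lifespan.

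Roy states (KM) with $K$ independent of $T$, and remarks that the weaker form above suffices.

**Theorem (Roy [11]).** *Let $p>3$ and assume (SC) and (KM). There are an admissible function $\tilde g$ with $\tilde g(x)\to\infty$ as $x\to\infty$, and a finite function $f$, with the following property. For all data in $\mathcal H$, the solution of (W$_{\tilde g}$) exists for all time, and for every $T>0$,*
$$\|u\|_{L^\infty([-T,T];\tilde H^2)}+\|\partial_tu\|_{L^\infty([-T,T];\tilde H^1)}\le f\big(T,\|\vec u(0)\|_{\mathcal H}\big).$$

The function $\tilde g$ does not depend on the data or on their size.

### Previous work

For $p<5$, global regularity goes back to Jörgens [5].

For $p=5$, explicit functions $g$ are known to work unconditionally. Tao [16] treated $\log(2+x^2)$ for radial data, and Shih [14] raised the power of the logarithm to $4/3$. Roy [10] treated a small power of $\log\log$ for general data. Colombo and Haffter [3] treated the power $5+\delta$, with $\delta$ depending on the size of the data.

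For $p>5$, Kenig and Merle [7] (radial data) and Killip and Visan [8] (odd integers $p$) proved scattering for the pure power, assuming that the critical norm stays bounded. To my knowledge (SC) and (KM) remain open in this range. The recent blow-up constructions [1, 13] are in dimensions four and higher.

The only proof of the full theorem that I know of is Roy's. It has five parts:

1. A local theory in Strichartz spaces with $s-\frac12$ and $\frac32$ derivatives.
2. Persistence of regularity under the condition $\int^\infty dy/(y\,g(y)^2)=\infty$.
3. A blow-up criterion in $L^{2m}_{t,x}$.
4. For eventually constant $g$, a comparison with the pure power equation in an intersection of critical spaces. This uses fractional Leibniz rules for differences and a nonlinear induction over subintervals.
5. A diagonal construction of $\tilde g$, with a second perturbation argument to identify the solutions.

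### What is new

The contribution of this paper is the proof. I keep Roy's plan, which is to compare with the pure power on short intervals when $g$ is eventually constant, and then to diagonalize. (For the comparison, Roy credits Zhang [17].)

The new step is to **make the comparison in $L^\infty$**. For $p\ge5$, the potential $|v|^m$ of a pure power solution $v$ obeys the scale-invariant bound
$$\int\|\nabla|v|^m\|_{3/2}\,dt\le A\big(\|\vec v(0)\|_{\dot{\mathcal H}^s}\big).$$
This is exactly what Gronwall's inequality in $L^\infty$ requires. It gives $|u-v|\le1$ for a time that depends only on $g$ and the critical norm, even though $L^\infty$ is a subcritical norm.

Part 4 thus becomes one linear Gronwall inequality, in which neither $u-v$ nor $g$ is differentiated. Its output is already an $L^\infty$ bound, so parts 1–3 reduce to an elementary lemma with no Strichartz estimates. Part 5 needs no perturbation argument. For $p<5$, the same pointwise inequality proves the theorem without either hypothesis.

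Pointwise estimates from Kirchhoff's formula are classical for $p\le5$: see Jörgens [5], Rauch [9] and the survey [15]. Lemma 1 below follows Segal's method [12].

## 2. Tools

Sobolev embedding shows that functions in $\tilde H^2$ are continuous and vanish at infinity. It also gives
$$\|h\|_q+\|\nabla h\|_6+\|D^{s-1/2}h\|_4\lesssim\|h\|_{\tilde H^2}\qquad(3m/2\le q\le\infty). \tag{1}$$
Since $L^{3/2}\subset\dot H^{-1/2}$ and $-\frac12<s-1<1$,
$$\|h\|_{\tilde H^1}\lesssim\|h\|_{3/2}+\|\nabla h\|_2. \tag{2}$$

The free wave group is uniformly bounded on $\mathcal H$. If $w_{\rm lin}$ is the free wave with the same data as $w$, the formulas of Duhamel and Kirchhoff read
$$w(t)=w_{\rm lin}(t)+\int_0^tP(t-t')\,\Box w(t')\,dt',\qquad P(r)h(x)=\frac r{4\pi}\int_{S^2}h(x+r\omega)\,d\omega. \tag{3}$$
The operator $P(r)$ preserves positivity and has norm at most $r$ on every $L^q$.

Two further standard estimates are applied only to the pure power equation, in Lemma 3.

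**Strichartz estimate [4, 6].** Let $2<q,\rho<\infty$ satisfy $\frac1q+\frac1\rho\le\frac12$ and $\frac1q+\frac3\rho=\frac32-s$. On any interval $[t_0,t_1]$,
$$\|\vec w\|_{L^\infty_t\dot{\mathcal H}^s}+\|D^{s-1/2}w\|_{L^4_{t,x}}+\|w\|_{L^q_tL^\rho_x}\lesssim\|\vec w(t_0)\|_{\dot{\mathcal H}^s}+\|D^{s-1/2}\Box w\|_{L^{4/3}_{t,x}}. \tag{4}$$

**Fractional chain rule [2]; see also [7, §2].** For $0<\sigma<1$,
$$\|D^\sigma(|h|^mh)\|_{4/3}\lesssim\|h\|_{2m}^m\,\|D^\sigma h\|_4. \tag{5}$$

## 3. Three lemmas

The first lemma reduces everything to an $L^\infty$ bound.

**Lemma 1.** *Let $g$ be admissible. Every datum in $\mathcal H$ has a unique maximal solution $u$ of (W$_g$). Suppose that $\|\vec u(0)\|_{\mathcal H}\le M$, and that $|u|\le L$ at all times $t\in[0,T]$ of the lifespan. Then the lifespan contains $[0,T]$, and*
$$\sup_{0\le t\le T}\|\vec u(t)\|_{\mathcal H}\le\Phi_g(M,L,T)$$
*for a finite function $\Phi_g$.*

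*Proof.* As a map on $\mathbb R^2$, $F$ is $C^2$, with $|F^{(k)}(z)|\lesssim_{g,L}|z|^{p-k}$ for $|z|\le L$ and $k=0,1,2$. Let $u,v\in\tilde H^2$ be bounded by $L$, and put $U=|u|+|v|$. By (2) and Hölder's inequality,
$$\begin{aligned}\|F(u)-F(v)\|_{\tilde H^1}\lesssim_{g,L}{}&\|U\|_{3m/2}^m\|u-v\|_\infty+\|U\|_{3m}^m\|\nabla(u-v)\|_6\\&+\|U\|_{3m}^{m-1}\|u-v\|_{3m}\|\nabla v\|_6.\end{aligned}\tag{6}$$
By (1), $F:\tilde H^2\to\tilde H^1$ is therefore Lipschitz on bounded sets. Picard iteration gives a unique maximal solution, which continues as long as its $\mathcal H$ norm stays bounded.

Now suppose $|u|\le L$. Then $|F(u)|\lesssim_{g,L}|u|$, so (3) gives
$$\|u(t)\|_{3m/2}\lesssim_{g,L}M+T\int_0^t\|u(t')\|_{3m/2}\,dt'.$$
Gronwall's inequality bounds $\|u(t)\|_{3m/2}$ in terms of $g,M,L,T$. Since $|u|\le L$, the same holds for $\|u(t)\|_{3m}$. Duhamel's formula in $\mathcal H$ and (6) with $v=0$ now give
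$$\|\vec u(t)\|_{\mathcal H}\le CM+C(g,M,L,T)\int_0^t\|\vec u(t')\|_{\mathcal H}\,dt'.$$
A second use of Gronwall's inequality finishes the proof. ∎

*Remark.* In [11], solutions must also satisfy $u\in L^{2m}_{t,x}$ and $D^{s-1/2}u,\ D^{3/2}u\in L^4_{t,x}$ on compact time intervals. The first two conditions follow from (1). The third follows from the $L^4$ Strichartz estimate for free waves and Duhamel's formula, since $F(u)\in C_t\dot H^1$. So the two notions of solution agree.

The second lemma is the pointwise inequality.

**Lemma 2.** *Let $w$ be a solution, or a difference of two solutions with possibly different functions $g$. Suppose that on $[0,t]\times\mathbb R^3$,*
$$|\Box w|\le B+V|w|,$$
*where $B\ge0$ is a constant and $V\ge0$ is continuous and vanishes at spatial infinity. Then for $1<a<3$,*
$$\|w(t)\|_\infty\le C\|\vec w(0)\|_{\mathcal H}+\frac{Bt^2}2+C_a\int_0^t(t-t')^{2-3/a}\,\|\nabla V(t')\|_a\,\|w(t')\|_\infty\,dt'. \tag{7}$$

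*Proof.* Fix a time. If $V$ is smooth, then $V(x+r\omega)\le\int_r^\infty|\nabla V(x+\lambda\omega)|\,d\lambda$. Integrating in $\omega$ and applying Hölder's inequality, we get
$$P(r)V(x)\le\frac r{4\pi}\int_{|y|>r}\frac{|\nabla V(x+y)|}{|y|^2}\,dy\le C_a\,r^{2-3/a}\|\nabla V\|_a.$$
By mollification, the resulting bound holds without smoothness. By positivity,
$$|P(r)\Box w|\le Br+\|w\|_\infty\,P(r)V.$$
Insert these two bounds in (3), and use $\|w_{\rm lin}(t)\|_\infty\lesssim\|\vec w(0)\|_{\mathcal H}$. ∎

For $a=3/2$ the weight in (7) equals $1$. The third lemma shows that (SC) controls the corresponding norm of the potential.

**Lemma 3.** *Let $p\ge5$, assume (SC), and let $c,K>0$. There is $A=A(c,K)$ with the following property. Let $v$ be the maximal solution of $\Box v=-c|v|^mv$ with $\vec v(0)\in\mathcal H$ and $\|\vec v(0)\|_{\dot{\mathcal H}^s}\le K$. Then $v$ exists for all $t\ge0$, and*
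$$\int_0^\infty\|\nabla|v|^m\|_{3/2}\,dt\le A,\qquad \sup_{t\ge0}\|v(t)\|_\infty\le A\,\|\vec v(0)\|_{\mathcal H}.$$

*Proof.* Here $m\ge4$ and $s\ge1$. Put
$$q=m-1,\qquad \rho=\frac{3m(m-1)}{m-2},\qquad b=\frac{3m}{m+2}.$$
Then $\frac1q+\frac3\rho=\frac2m=\frac32-s\le\frac12$, so (4) applies to $(q,\rho)$. Also $\frac{m-1}\rho+\frac1b=\frac23$ and $\dot H^{s-1}\subset L^b$. Hence
$$\|\nabla|v|^m\|_{3/2}\le m\|v\|_\rho^{m-1}\|\nabla v\|_b\lesssim\|v\|_\rho^{q}\,\|v\|_{\dot H^s}. \tag{8}$$

We bound the right side by the usual subdivision argument (as in [7, §2]). Let $I=[0,t_1]$ lie in the lifespan. For an interval $J\subset I$, let $X(J)$ be the left side of (4) for $v$ on $J$. It is finite by (1).

By (1) again, $c^{1/m}v$ is a solution in the class of (SC), so $\|v\|_{L^{2m}(I\times\mathbb R^3)}\le C(c,K)$. By (4) and (5),
$$X(J)\le C\|\vec v(\inf J)\|_{\dot{\mathcal H}^s}+Cc\,\|v\|^m_{L^{2m}(J\times\mathbb R^3)}\,X(J).$$
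Split $I$ into at most $N(c,K)$ intervals $J$ on which the last term is at most $\frac12X(J)$. On each of them, $X(J)\le2C\|\vec v(\inf J)\|_{\dot{\mathcal H}^s}$. It follows that $X(I)\le C(c,K)$, and (8) gives
$$\int_I\|\nabla|v|^m\|_{3/2}\,dt\lesssim X(I)^m\le C(c,K).$$

Now apply Lemma 2 with $w=v$, $B=0$, $V=c|v|^m$ and $a=3/2$. Gronwall's inequality gives $|v|\le C(c,K)\|\vec v(0)\|_{\mathcal H}$ on $I$. Both bounds are independent of $t_1$, so $v$ exists for all $t\ge0$ by Lemma 1. ∎

## 4. Eventually constant $g$

**Proposition 4.** *Let $g$ be admissible and equal to a constant $c$ for large arguments. If $p\ge5$, assume (SC) and (KM). For all $M,T>0$, every solution of (W$_g$) with $\|\vec u(0)\|_{\mathcal H}\le M$ exists on $[-T,T]$, and*
$$\sup_{|t|\le T}\|\vec u(t)\|_{\mathcal H}\le C(g,M,T).$$

*Proof.* By time reversal it suffices to consider $t\ge0$.

**The case $p\ge5$.** Take $K=K(g,M,T)$ from (KM) and $A=A(c,K)$ from Lemma 3.

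The function $F(z)-c|z|^mz$ has compact support, so it is bounded. By the mean value theorem applied to $|z|^mz$, there is $B=B(g)>0$ such that
$$\big|F(z+\zeta)-c|z|^mz\big|\le B+B|z|^m|\zeta|\qquad(z\in\mathbb C,\ |\zeta|\le1). \tag{9}$$

Let $t_0\in[0,T]$ lie in the lifespan of $u$. Let $v$ solve $\Box v=-c|v|^mv$ with $\vec v(0)=\vec u(t_0)$. By (KM), Lemma 3 applies to $v$. Put $w(t)=u(t_0+t)-v(t)$, so that $\vec w(0)=0$.

As long as $|w|\le1$, (9) gives $|\Box w|\le B+B|v|^m|w|$. Lemma 2 with $a=3/2$ then gives
$$\|w(t)\|_\infty\le\frac{Bt^2}2+CB\int_0^t\|\nabla|v|^m\|_{3/2}\,\|w\|_\infty\,dt',$$
and hence, by Gronwall's inequality,
$$\|w(t)\|_\infty\le\tfrac12Bt^2e^{CBA}.$$
Put $\tau=(Be^{CBA})^{-1/2}$, which does not depend on $t_0$. For $t\le\tau$ the last bound is at most $\frac12$. So the continuous function $\|w(t)\|_\infty$ cannot reach $1$ by time $\tau$. Consequently
$$|u|\le1+A\|\vec u(t_0)\|_{\mathcal H}$$
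at all times in $[t_0,t_0+\tau]$ of the lifespan.

Define $M_0=M$ and $M_{j+1}=\Phi_g(M_j,1+AM_j,\tau)$. Apply the last bound and Lemma 1 successively at $t_0=j\tau$, for $0\le j\le T/\tau$. This shows that $u$ exists on $[j\tau,(j+1)\tau]$ and satisfies $\|\vec u\|_{\mathcal H}\le M_{j+1}$ there. These finitely many intervals cover $[0,T]$.

**The case $3<p<5$.** This is essentially Jörgens's argument. Here $s<1$ and $p+1>3m/2$, so $\mathcal H\subset(\dot H^1\cap L^{p+1})\times H^1$. Each term of the equation is continuous in $L^2$. Pairing the equation with $\partial_tu$ shows that the energy
$$\int\Big(\tfrac12|\partial_tu|^2+\tfrac12|\nabla u|^2+\int_0^{|u|}y^pg(y)\,dy\Big)\,dx$$
is conserved. Hence $\|\nabla u(t)\|_2\le C(g,M)$. With $a=6/(m+2)\in(1,\frac32)$, it follows that
$$\|\nabla|u|^m\|_a\le m\|u\|_6^{m-1}\|\nabla u\|_2\le C(g,M).$$
Since $g\le c$, Lemma 2 applies with $w=u$, $B=0$ and $V=c|u|^m$:
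$$\|u(t)\|_\infty\le CM+C(g,M)\int_0^t(t-t')^{1-m/2}\|u(t')\|_\infty\,dt'.$$
As $1-\frac m2>-1$, we can choose $\lambda=\lambda(g,M)$ so that $C(g,M)\int_0^\infty r^{1-m/2}e^{-\lambda r}\,dr\le\frac12$. Multiply by $e^{-\lambda t}$ and take the supremum over any interval $[0,t_1]$ in the lifespan. This gives $\|u(t)\|_\infty\le2CMe^{\lambda t}$, and Lemma 1 finishes the proof. ∎

## 5. Proof of the theorem

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $g_1=1$ and $R_0=1$.

Suppose $g_n$ has been defined, and is admissible and eventually constant. By Proposition 4 and (1), there is $R_n\ge2R_{n-1}$ such that every solution of (W$_{g_n}$) with $\|\vec u(0)\|_{\mathcal H}\le n$ exists on $[-n,n]$ and satisfies
$$\|u(t)\|_\infty+\|u(t)\|_{\tilde H^2}+\|\partial_tu(t)\|_{\tilde H^1}\le R_n\qquad(|t|\le n). \tag{10}$$
Put $g_{n+1}(x)=g_n(x)+\chi(x/R_n)$. This is again admissible and eventually constant. Finally, define
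$$\tilde g(x)=1+\sum_{n\ge1}\chi(x/R_n).$$

The sum is locally finite, so $\tilde g$ is smooth. It is nondecreasing and tends to infinity. The intervals $(R_n,2R_n)$ are disjoint, so
$$|x^k\tilde g^{(k)}(x)|\le2^k\sup|\chi^{(k)}|\qquad(k\ge1).$$
In particular $\tilde g$ is admissible. Moreover $\tilde g=g_n$ on $[0,R_n]$.

Given data of norm $M$ and a time $T>0$, let $n=\lceil\max(M,T)\rceil$. Let $u$ solve (W$_{g_n}$) with these data. By (10), $|u|\le R_n$ on $[-n,n]$, so $\tilde g(|u|)=g_n(|u|)$ there. Thus $u$ solves (W$_{\tilde g}$) on $[-n,n]$, and by Lemma 1 it is the unique solution.

Since $T$ was arbitrary, the solution of (W$_{\tilde g}$) is global. By (10), the stated bound holds with $f(T,M)=2R_{\lceil\max(M,T)\rceil}$. ∎

## References

1. M. Cadiot, A. D. Ionescu, S. Palasek, *Finite-time blow-up for the real-valued defocusing energy-supercritical NLW*, arXiv:2610.06678.
2. M. Christ, M. Weinstein, *Dispersion of small amplitude solutions of the generalized Korteweg–de Vries equation*, J. Funct. Anal. 100 (1991), 87–109.
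3. M. Colombo, S. Haffter, *Global regularity for the nonlinear wave equation with slightly supercritical power*, Anal. PDE 16 (2023), 613–642.
4. J. Ginibre, G. Velo, *Generalized Strichartz inequalities for the wave equation*, J. Funct. Anal. 133 (1995), 50–68.
5. K. Jörgens, *Das Anfangswertproblem im Großen für eine Klasse nichtlinearer Wellengleichungen*, Math. Z. 77 (1961), 295–308.
6. M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.
7. C. Kenig, F. Merle, *Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications*, Amer. J. Math. 133 (2011), 1029–1065.
8. R. Killip, M. Visan, *The defocusing energy-supercritical nonlinear wave equation in three space dimensions*, Trans. Amer. Math. Soc. 363 (2011), 3893–3934.
9. J. Rauch, *The $u^5$ Klein–Gordon equation*, in Nonlinear Partial Differential Equations and Their Applications, Pitman Res. Notes Math. 53 (1981), 335–364.
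10. T. Roy, *Global existence of smooth solutions of a 3D log-log energy-supercritical wave equation*, Anal. PDE 2 (2009), 261–280.
11. T. Roy, *A remark on barely $\dot H^{s_p}$-supercritical wave equations*, Anal. PDE 5 (2012), 199–218; arXiv:0906.0044.
12. I. Segal, *Non-linear semi-groups*, Ann. of Math. 78 (1963), 339–364.
13. F. Shao, D. Wei, Z. Zhang, *On blow-up for the supercritical defocusing nonlinear scalar wave equation*, arXiv:2610.19757.
14. H.-W. Shih, *Some results on scattering for log-subcritical and log-supercritical nonlinear wave equations*, Anal. PDE 6 (2013), 1–24.
15. M. Struwe, *Semi-linear wave equations*, Bull. Amer. Math. Soc. 26 (1992), 53–85.
16. T. Tao, *Global regularity for a logarithmically supercritical defocusing nonlinear wave equation for spherically symmetric data*, J. Hyperbolic Differ. Equ. 4 (2007), 259–265.
17. X. Zhang, *On the Cauchy problem of 3-D energy-critical Schrödinger equations with subcritical perturbations*, J. Differential Equations 230 (2006), 422–445.
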